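\documentclass[prd,aps]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Curvature, Entropy and Lyapunov Spectra of Correlated and Non-Gaussian Models on Statistical Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact relation among curvature, information-geometric entropy and Jacobi fields is proved for a class of statistical manifolds of arbitrary dimension that contains the Gaussian and elliptical families with unrestricted location and scatter. Along every geodesic, the positive Lyapunov exponents are the square roots of minus the nonzero limiting eigenvalues of the curvature operator. Along almost every geodesic, their sum is the growth rate of a coordinate-free entropy, and at unit speed it is smaller than $\sqrt{-\mathcal R}$, where $\mathcal R$ is the scalar curvature. The asymptotics of Cafaro's entropy is also found, together with a necessary and sufficient condition for it to have the same rate. For a random geodesic in high dimension, the ratio of the Lyapunov sum to $\sqrt{-\mathcal R}$ tends to an explicit constant, about $0.430$ for correlated Gaussian variables and $0.815$ for Student variables.
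\end{abstract}

\maketitle

\section{Introduction}

In Entropic Dynamics (ED) \cite{caticha}, the state of a partially known system is a probability distribution, and it moves along a geodesic of the Fisher-Rao metric. Cafaro \cite{cafaro} proposed three indicators of the instability of this motion: the scalar curvature $\mathcal R$, an information-geometric entropy (IGE) $\mathcal S$, and the intensity $|J|$ of a Jacobi field. For $3N$ independent Gaussian variables with identical initial conditions he found
\begin{equation}
\mathcal R=-3N,\qquad \mathcal S\approx 3N\lambda\tau,\qquad |J|\propto e^{\lambda\tau},\label{old}
\end{equation}
and concluded that the indicators are linked. He left open both the correlated and the non-Gaussian case.

Later work dealt with individual models, such as two variables with a fixed correlation coefficient \cite{ackm}, products of two-dimensional factors \cite{cm}, and three variables with prescribed correlation structures \cite{fcm}; see the review \cite{review}. There are two difficulties in going further. Once correlations evolve, the sectional curvature takes both signs \cite{skovgaard}; for Gaussians its range is $[-1,2/7]$ \cite{cp}. Comparison theorems for negative curvature therefore do not apply. Moreover, although the geodesics of the full Gaussian family are explicit \cite{eriksen,co,kobayashi}, no such formula is available for a general elliptical family \cite{nielsen}.

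In this paper we establish the link without solving the geodesic equations. The number of variables, the initial conditions and the transitive pattern of correlations are arbitrary, and the noise may have any regular density that is even in each variable. First, we show that the velocity of every geodesic converges in a suitable frame, and we find the IGE of almost every geodesic up to a convergent term. Second, we find the whole Lyapunov spectrum $\{\chi_k\}$ of every geodesic. Third, we prove that almost every geodesic $\Theta(\tau)$ of unit speed satisfies
\begin{equation}
\lim_{\tau\to\infty}\frac{\mathcal S^\sharp(\tau)}{\tau}=\sum_{\chi_k>0}\chi_k=\lim_{\tau\to\infty}\tr|K_\tau|^{1/2}<\sqrt{-\mathcal R}.\label{main}
\end{equation}
Here $K_\tau=R(\cdot,\dot\Theta)\dot\Theta$ is the curvature operator and $\mathcal S^\sharp$ is a coordinate-free form of the IGE. We determine exactly when $\mathcal S$ may replace $\mathcal S^\sharp$; with unrestricted correlations this is so only for one or two variables. Finally, we compute the ratio of the two sides of the inequality for typical geodesics in high dimension.

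Several ideas come from elsewhere. The monotonicity argument behind Lemma~\ref{conv} goes back to Moser's study of the open Toda lattice \cite{moser}. Lemma~\ref{sort} is an analog, which needs no Lax pair, of the sorting property of Toda flows \cite{moser,dnt}. The velocity in an invariant frame is a familiar tool on nonpositively curved homogeneous spaces \cite{heber}, as is the Jacobian of the exponential map in entropy theory \cite{mane}. The equalities in (\ref{main}) are counterparts of Pesin's formula \cite{pesin} and of the equality case of the Osserman-Sarnak inequality \cite{os}, which concern compact manifolds and do not apply here.

Section II defines the models. Section III computes the indicators and relates them. Section IV contains our conclusions.

\section{Entropic Dynamical Correlated Models}

Consider $n$ microvariables $x=(x_1,\dots,x_n)$. Their pattern of correlations is a strict partial order $\prec$ on $\{0,1,\dots,n\}$ such that $0\prec i$ for all $i\ge1$, and $j\prec i$ implies $j<i$. Let $m$ be the number of pairs $j\prec i$, and let $E_{ij}$ denote the matrix units. The macrostates are the matrices
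\begin{equation}
\Theta=\begin{pmatrix}1&0\\ \mu&L\end{pmatrix}=b\,e^{u},\qquad b=1+\sum_{j\prec i}b_{ij}E_{ij},\qquad u=\diag(0,u_1,\dots,u_n).
\end{equation}
Thus $b_{i0}=\mu_i$ are locations, $\sigma_i=e^{u_i}$ are scales, and the other $b_{ij}$ produce correlations. Since $\prec$ is transitive, the macrostates form a Lie group $\mathcal M_s$ of dimension $d=n+m$. To $\Theta$ we assign the density
\begin{equation}
P(x|\Theta)=(\det L)^{-1}f\big(L^{-1}(x-\mu)\big).\label{model}
\end{equation}
We assume throughout that $f$ is a positive $C^1$ density, even in each variable separately, and that the Fisher matrix of (\ref{model}) is finite and positive definite.

Gaussian $f$ with no relations among $1,\dots,n$ gives the model of \cite{cafaro}, where $n=3N$. Gaussian $f$ with a general order gives the lattice conditional independence models \cite{ap} with free means. The total order with a spherical $f$ gives the elliptical family with arbitrary $\mu$ and $\Sigma=LL^T$.

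Left multiplication amounts to an invertible affine change of $x$, so the Fisher-Rao metric is left invariant, and hence complete. At the identity, the scores of $u_i$ and $b_{ij}$ are $-(1+x_i\partial_i\log f)$ and $-x_j\partial_i\log f$, where $x_0=1$. Under sign changes $x_i\mapsto\epsilon_ix_i$, with $\epsilon_0=1$, the former are invariant and the latter are multiplied by $\epsilon_i\epsilon_j$. These characters are nontrivial and distinct, so the score of $b_{ij}$ is orthogonal to all the others. Therefore
\begin{equation}
ds^2=\sum_{i,k=1}^nQ_{ik}\,du_i\,du_k+\sum_{j\prec i}c_{ij}\,e^{-2(u_i-u_j)}(b^{-1}db)_{ij}^2 ,\label{metric}
\end{equation}
with a positive definite matrix $Q$ and positive constants $c_{ij}$. For the standard Gaussian, $Q_{ik}=2\delta_{ik}$ and $c_{ij}=1$.

The Lie algebra is the orthogonal sum $\mathfrak g=\mathfrak a\oplus\mathfrak n$ of its diagonal and strictly triangular parts. To each pair $j\prec i$ we attach the linear form $\alpha(H)=H_i-H_j$ on $\mathfrak a$, called a root, and the vector $e_\alpha=E_{ij}/\sqrt{c_{ij}}$. The $e_\alpha$ are an orthonormal basis of $\mathfrak n$, and
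\begin{equation}
[H,e_\alpha]=\alpha(H)e_\alpha,\qquad \mathcal C=\{H\in\mathfrak a:\alpha(H)>0\text{ for all }\alpha\}\neq\emptyset .\label{roots}
\end{equation}
Indeed, $\diag(0,1,\dots,n)\in\mathcal C$. We write $\rho=\sum_\alpha\alpha$, so that
\begin{equation}
\rho(H)=\sum_{i=1}^n\rho_iH_i,\qquad \rho_i=\#\{j:j\prec i\}-\#\{k:i\prec k\}.
\end{equation}
Norms on $\mathfrak g$, and of linear forms on $\mathfrak a$, are those induced by (\ref{metric}).

\section{Information-Geometric Indicators of Chaos}

We now compute the three indicators. Unless stated otherwise, geodesics have unit speed, and ``almost every geodesic'' refers to the Liouville measure on initial conditions.

\subsection{Ricci Scalar Curvature}

For a left-invariant metric with orthonormal basis $\{e_p\}$ one has \cite[7.39]{besse}
\[
\mathcal R=-\frac14\sum_{p,q}|[e_p,e_q]|^2-\frac12\sum_p\tr(\ad_{e_p}^2)-\sum_p(\tr\ad_{e_p})^2 .
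\]
The only nonzero brackets are those in (\ref{roots}) and $[E_{ij},E_{jk}]=E_{ik}$. Hence
\begin{equation}
-\mathcal R=|\rho|^2+\sum_\alpha|\alpha|^2+\frac12\sum_{k\prec j\prec i}\frac{c_{ik}}{c_{ij}c_{jk}} .\label{scal}
\end{equation}
This gives $\mathcal R=-n$ for independent Gaussians, and the known value $\mathcal R=-n(n+1)^2/4$ for the full Gaussian family \cite{andai,cp}.

We also need the curvature in the directions $H\in\mathfrak a$. For left-invariant fields $Y,Z$, Koszul's formula reads
\[
2\langle\nabla_HY,Z\rangle=\langle[H,Y],Z\rangle-\langle[H,Z],Y\rangle-\langle[Y,Z],H\rangle .
\]
It vanishes because $\ad_H$ is symmetric and $\mathfrak a\perp\mathfrak n$. Thus $\nabla_YH=-[H,Y]$, and
\begin{equation}
\nabla_HY=0,\qquad R(Y,H)H=\nabla_{[H,Y]}H=-\ad_H^2Y.\label{flat}
\end{equation}

\subsection{Information-Geometrodynamical Entropy}

Write the velocity of a geodesic as $X=\Theta^{-1}\dot\Theta=v+Y$, where $v=\dot u\in\mathfrak a$ and $Y=\sum y_\alpha e_\alpha$. The geodesic equation is the Euler equation $\langle\dot X,Z\rangle=\langle X,[X,Z]\rangle$ for all $Z\in\mathfrak g$ \cite[App.~2]{arnold}. It preserves $|X|$, and its components are
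\begin{align}
\langle\dot v,H\rangle&=-\sum_\alpha\alpha(H)\,y_\alpha^2\qquad(H\in\mathfrak a),\label{ev}\\
\dot y_\alpha&=\alpha(v)\,y_\alpha+\sum_{\beta,\delta}\langle e_\delta,[e_\beta,e_\alpha]\rangle\,y_\beta y_\delta .\label{ey}
\end{align}
Only terms with $\delta=\alpha+\beta$ contribute to the last sum. Let $\phi_\tau$ be the flow of this system on $\mathfrak g$. In the next two lemmas the speed is arbitrary.

\begin{lemma}\label{conv}
For every geodesic there is $\lambda=\diag(0,\lambda_1,\dots,\lambda_n)$ such that $X(\tau)\to-\lambda$ as $\tau\to\infty$. In particular $|\lambda|=|X(0)|$.
\end{lemma}

\begin{proof}
Take $H\in\mathcal C$ in (\ref{ev}). Since $v$ is bounded, $\int_0^\infty|Y|^2d\tau<\infty$. Then $\dot v$ is integrable by (\ref{ev}), so $v$ converges. Since $\dot Y$ is bounded, $Y\to0$.
\end{proof}

Thus $\sigma_i=e^{-\lambda_i\tau+o(\tau)}$, and the vector $\lambda$ takes the place of the single parameter in (\ref{old}).

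\begin{lemma}\label{sort}
The set $U$ of initial velocities with $\lambda\in\mathcal C$ is an open cone of full Lebesgue measure in $\mathfrak g$. On $U$ the convergence $X\to-\lambda$ is exponentially fast, and $\lambda$ is a continuous function of $X(0)$ with range $\mathcal C$.
\end{lemma}

\begin{proof}
For any fixed $H\in\mathfrak a$, equation (\ref{ev}) and the constancy of $|X|$ give
\begin{equation}
\frac{d}{d\tau}|X+H|^2=-2\sum_\alpha\alpha(H)\,y_\alpha^2 .\label{lyap}
\end{equation}
If $H\in\mathcal C$, a solution that enters a ball about $-H$ therefore stays in it. With the continuity of $\phi_\tau$, this shows that $U$ is open and that $\lambda$ is continuous on $U$. Rescaling time shows that $U$ is a cone. The constant solutions $X=-H$ give the range. The other claims take three steps.

\emph{Step 1: almost always, $\lambda\in\overline{\mathcal C}$.} The linearization of (\ref{ev})--(\ref{ey}) at the equilibrium $-H$ has eigenvalues $0$ and $-\alpha(H)$. If $H\notin\overline{\mathcal C}$, one of them is positive. By the center-stable manifold theorem \cite[Thm.~III.7]{shub}, $-H$ then has an open neighborhood such that the points whose forward $\phi_1$-orbits stay in it lie in a $C^1$ disc of positive codimension. Countably many of these neighborhoods cover all such equilibria. An orbit converging to one of them eventually stays in one of the neighborhoods. Its initial point thus lies in a countable union of images of null sets under the diffeomorphisms $\phi_{-k}$, $k\in\mathbb N$.

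\emph{Step 2: if $\lambda\in\overline{\mathcal C}$, the convergence is exponential.} The span $\mathfrak n_+$ of the $e_\alpha$ with $\alpha(\lambda)>0$ is an ideal of $\mathfrak g$. By the Euler equation, the component $Y_+$ of $X$ in $\mathfrak n_+$ satisfies $\dot Y_+=(\ad_X|_{\mathfrak n_+})^TY_+$. This matrix tends to the negative definite matrix $\diag(-\alpha(\lambda))$, so $Y_+$ decays exponentially. Integrating (\ref{lyap}) with $H=\lambda$ gives
\[
|X(\tau)+\lambda|^2=2\int_\tau^\infty\sum_\alpha\alpha(\lambda)\,y_\alpha^2\,d\tau' .
\]
The right side involves only $Y_+$, so the whole of $X+\lambda$ decays exponentially.

\emph{Step 3: almost never is $\lambda\in\partial\mathcal C$.} Fix a root $\alpha_0$ and an integer $k\geq1$. Let $\mathcal Z$ be the Borel set of initial velocities for which
\[
|X|\le k,\qquad\lambda\in\overline{\mathcal C},\qquad\alpha_0(\lambda)=0,\qquad|X(\tau)+\lambda|\le ke^{-\tau/k}\quad(\tau\ge0).
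\]
By Step 2 it suffices to show that $\mathcal Z$ is null. Take $u(0)=0$, and let $C$ denote constants that depend only on $k$ and the model. On $\mathcal Z$ we have $|u+\lambda\tau|\le C$ and $|u-\tau v|\le C$. By (\ref{ey}), the quantities $\xi_\alpha=e^{-\alpha(u)}y_\alpha$ satisfy
\[
\dot\xi_\alpha=\sum_{\beta,\delta}\langle e_\delta,[e_\beta,e_\alpha]\rangle\,e^{\beta(u)}y_\beta\,\xi_\delta .
\]
Since $\beta(\lambda)\ge0$, we have $|e^{\beta(u)}y_\beta|\le Ce^{-\tau/k}$, and Gronwall's inequality gives $|\xi_\alpha|\le C$. Also $\tau|\alpha_0(v)|\le C$. Every point $(v,y)$ of $\phi_\tau(\mathcal Z)$ therefore obeys
\[
|v|\le k,\qquad |y_\alpha|\le Ce^{\tau\alpha(v)}\ \text{ for all }\alpha,\qquad |y_{\alpha_0}|\le Ce^{-\tau/k}e^{\tau\alpha_0(v)} .
\]
So each section of $\phi_\tau(\mathcal Z)$ at fixed $v$ has measure at most $Ce^{-\tau/k}e^{\tau\rho(v)}$. The vector field (\ref{ev})--(\ref{ey}) has divergence $\rho(v)$, so the Jacobian of $\phi_\tau$ is $e^{\rho(u(\tau))}$. Consequently
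\[
\operatorname{Leb}(\mathcal Z)\le C\int_{\phi_\tau(\mathcal Z)}e^{-\tau\rho(v)}\,dv\,dy\le Ce^{-\tau/k}.
\]
Letting $\tau\to\infty$ finishes the proof.
\end{proof}

We shall twice use the following consequence of Tonelli's theorem and the invariance of the Liouville measure:
\begin{quote}
($*$) A Borel set of unit tangent vectors that each geodesic visits at only countably many times is null.
\end{quote}

Following \cite{cafaro,review}, let $V(\tau)$ be the Fisher-Rao volume of the coordinate box with opposite corners $\Theta(0)$ and $\Theta(\tau)$, and let
\begin{equation}
\mathcal S(\tau)=\log\Big[\frac1\tau\int_0^\tau V(\tau')\,d\tau'\Big].\label{ige}
\end{equation}
We use the coordinates $(b_{ij},\sigma_i)$. They reduce to those of \cite{cafaro} in the uncorrelated case, and the box always lies in the parameter space.

\begin{theorem}\label{box}
Let $n_0$ be the number of indices $i\geq1$ with $\rho_i=0$. Along almost every geodesic,
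\begin{equation}
\mathcal S(\tau)=s\tau+(n_0-1)\log\tau+\mathrm{const}+o(1),\qquad s=\sum_{\rho_i>0}\rho_i\lambda_i>0 .
\end{equation}
\end{theorem}

\begin{proof}
The forms $(b^{-1}db)_{ij}$ are related to the $db_{ij}$ by a unitriangular matrix. By (\ref{metric}), the volume element is thus a constant multiple of $e^{-\rho(u)}db\,du$, and
\begin{equation}
V(\tau)=\mathrm{const}\cdot\prod_{j\prec i}|b_{ij}(\tau)-b_{ij}(0)|\;\prod_{i=1}^n\Big|\int_{u_i(0)}^{u_i(\tau)}e^{-\rho_it}dt\Big| .\label{vol}
\end{equation}
Assume $X(0)\in U$. Then all $\lambda_i>0$ and $u+\lambda\tau$ converges. Also $b^{-1}\dot b=\sum e^{\alpha(u)}y_\alpha e_\alpha$ is integrable, so $b$ has a limit $b^\infty$.

The times at which $b_{ij}=b^\infty_{ij}$ and $\dot b_{ij}\ne0$ are isolated, and the initial conditions with $\dot b_{ij}(0)=0$ form a null set. By ($*$), the first product in (\ref{vol}) almost always has a nonzero limit. The $i$th factor of the second product is asymptotic to a positive constant times $e^{\rho_i\lambda_i\tau}$, $\tau$ or $1$, according as $\rho_i$ is positive, zero or negative. Hence $V\sim c\,\tau^{n_0}e^{s\tau}$ with $c>0$. Since $\sum\rho_i=n$, we have $s>0$, and the time average is asymptotic to $(c/s)\tau^{n_0-1}e^{s\tau}$.
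\end{proof}

\subsection{Jacobi Field Intensity}

The Jacobi fields along a geodesic form a space of dimension $2d$. Put $J'=DJ/d\tau$. The Lyapunov exponent of $J$ is the limit of $\tau^{-1}\log(|J|+|J'|)$. In the left-invariant frame, the Jacobi equation is
\begin{equation}
\frac{d}{d\tau}\begin{pmatrix}J\\J'\end{pmatrix}=\begin{pmatrix}-\Gamma(X)&1\\-K(X)&-\Gamma(X)\end{pmatrix}\begin{pmatrix}J\\J'\end{pmatrix},\label{jac}
\end{equation}
where $\Gamma(X)Z=\nabla_XZ$ is linear in $X$ and $K(X)Z=R(Z,X)X$ is quadratic in $X$.

We use two classical facts about a linear system $\dot z=A(\tau)z$ with $A(\tau)\to A_\infty$ \cite[Ch.~X, \S\S11, 13]{hartman}.
\begin{itemize}
\item[(i)] Every nonzero solution has a Lyapunov exponent. The exponents, with multiplicities, are the real parts of the eigenvalues of $A_\infty$.
\item[(ii)] If $A(\tau)-A_\infty$ decays exponentially, then for each nonzero solution $z_0$ of $\dot z_0=A_\infty z_0$ there is a solution $z=z_0+o(|z_0|)$.
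\end{itemize}

\begin{theorem}\label{spec}
Along every geodesic, the eigenvalues of $K_\tau$ converge to the $m$ numbers $-\alpha(\lambda)^2$ and $n$ zeros. The Lyapunov spectrum consists of the $2m$ numbers $\pm\alpha(\lambda)$ and $2n$ zeros. The largest exponent is positive, and
\begin{equation}
\kappa:=\sum_{\chi_k>0}\chi_k=\lim_{\tau\to\infty}\tr|K_\tau|^{1/2},\qquad \sum_{\chi_k>0}\chi_k^2=-\lim_{\tau\to\infty}\operatorname{Ric}(\dot\Theta,\dot\Theta).\label{curvlyap}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{conv} and (\ref{flat}), $\Gamma(X)\to0$ and $K(X)\to-\ad_\lambda^2$. The limit of (\ref{jac}) is therefore $\ddot J=\ad_\lambda^2J$, and (i) gives the spectrum. The numbers $\pm\lambda_i$ are among the exponents, and $\lambda\ne0$. Taking traces gives (\ref{curvlyap}).
\end{proof}

Jacobi fields also provide an entropy that needs no coordinates. Let $\Delta(\tau)$ be the volume spanned by $d-1$ normal Jacobi fields that vanish at $\tau=0$ and have orthonormal initial derivatives. Then $V^\sharp(\tau)=\int_0^\tau\Delta\,d\tau'$ is the statistical volume swept out, per unit solid angle, by a thin pencil of geodesics around $\Theta$. We define $\mathcal S^\sharp$ by (\ref{ige}) with $V^\sharp$ in place of $V$.

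\begin{theorem}\label{pencil}
Almost every geodesic has exactly $m$ positive exponents, and $\kappa=\rho(\lambda)$. Along it, every Jacobi field outside a proper subspace satisfies $|J|\sim c_J\exp(\tau\max_i\lambda_i)$ with $c_J>0$. Moreover, for some $c>0$,
\begin{equation}
\Delta(\tau)\sim c\,\tau^{n-1}e^{\kappa\tau},\qquad \mathcal S^\sharp(\tau)=\kappa\tau+(n-2)\log\tau+\mathrm{const}+o(1).\label{sharp}
\end{equation}
\end{theorem}

\begin{proof}
Assume $X(0)\in U$. The first statement follows from Theorem~\ref{spec}. Let $h_1,\dots,h_n$ be an orthonormal basis of $\mathfrak a$. By Lemma~\ref{sort} and (ii), there are Jacobi fields
\begin{equation}
J_\alpha^\pm=e^{\pm\alpha(\lambda)\tau}\big(e_\alpha+o(1)\big),\qquad J_i^0=h_i+o(1),\qquad J_i^1=\tau\big(h_i+o(1)\big),\label{basis}
\end{equation}
with $(J_\alpha^-)'\to0$ and $(J_i^0)'\to0$. In a nontrivial linear combination the terms of fastest growth cannot cancel, so these fields form a basis. Since $\max_\alpha\alpha(\lambda)=\max_i\lambda_i$, the statement on $|J|$ follows.

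Let $\mathcal B$ be the space of Jacobi fields that stay bounded as $\tau\to+\infty$. It is spanned by the $J_\alpha^-$ and $J_i^0$, has dimension $d$, and does not depend on the origin of time. For $J,\tilde J\in\mathcal B$, the Wronskian $\langle J,\tilde J'\rangle-\langle J',\tilde J\rangle$ is constant and tends to zero, so it vanishes.

We claim that the times $\tau_0$ at which a nonzero member of $\mathcal B$ vanishes are isolated. Choose a basis $J_1,\dots,J_d$ of $\mathcal B$ whose first $k$ members span the fields in $\mathcal B$ that vanish at $\tau_0$. The vectors $J_1'(\tau_0),\dots,J_k'(\tau_0)$ are independent, and so are $J_{k+1}(\tau_0),\dots,J_d(\tau_0)$. The two groups are orthogonal because the Wronskians vanish. Hence $\det(J_1,\dots,J_d)$ has a zero of order exactly $k$ at $\tau_0$, which proves the claim.

The initial conditions for which a nonzero member of $\mathcal B$ vanishes at $\tau=0$ form a Borel set. Indeed, for each integer $l$, the existence of $J$ with $J(0)=0$, $|J'(0)|=1$ and $\sup_{\tau\ge0}|J|\le l$ is a closed condition. By ($*$) this set is null.

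Outside it, the $d$-dimensional space of fields vanishing at $\tau=0$ is complementary to $\mathcal B$. That space therefore has a basis whose members differ from the $J_\alpha^+$ and $J_i^1$ by bounded fields. By (\ref{basis}), the determinant of this basis is asymptotic to $\pm\tau^ne^{\rho(\lambda)\tau}$. Its absolute value is a positive constant times $\tau\Delta(\tau)$, the factor $\tau$ coming from the tangential field $\tau\dot\Theta$. This gives the asymptotics of $\Delta$, and two integrations give that of $\mathcal S^\sharp$.
\end{proof}

The symmetry assumed of $f$ cannot simply be omitted. Take $n=2$ and $L$ diagonal. Under $f$, let $x_2$ be standard normal and let $x_1$, given $x_2$, be centered normal with variance $e^{2\epsilon x_2}$, $\epsilon\ne0$. Then
\[
ds^2=e^{2\epsilon^2}\frac{d\mu_1^2}{\sigma_1^2}+\frac{d\mu_2^2}{\sigma_2^2}+2\Big(du_1-\epsilon\frac{d\mu_2}{\sigma_2}\Big)^2+2(1+\epsilon^2)\,du_2^2 .
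\]
On the totally geodesic hypersurface $\mu_1=0$, the field $W=\partial/\partial u_1$ is a Killing field of constant length. Its orbits are thus geodesics, and $\langle R(Z,W)W,Z\rangle=|\nabla_ZW|^2$ for $Z$ tangent to the hypersurface. The one-form dual to $W$ is not closed, so $\nabla W\ne0$. Hence $K_\tau$ has a constant positive eigenvalue, and Theorem~\ref{spec} fails for this model.

\subsection{The Link among the Indicators}

Theorems~\ref{spec} and \ref{pencil} give the equalities in (\ref{main}). For almost every geodesic we have $\kappa=\rho(\lambda)\le|\rho|$, and the Cauchy-Schwarz inequality gives $|\rho|^2\le m\sum|\alpha|^2$. Combining this with (\ref{scal}) and Theorem~\ref{box}, we obtain our main result.

\begin{theorem}\label{link}
For every model of Section II and almost every geodesic,
\begin{equation}
\lim_{\tau\to\infty}\frac{\mathcal S^\sharp}{\tau}=\kappa=\lim_{\tau\to\infty}\tr|K_\tau|^{1/2}\le\sqrt{\frac{m}{m+1}\,|\mathcal R|},\qquad
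\lim_{\tau\to\infty}\frac{\mathcal S}{\tau}=\kappa+\sum_{\rho_i<0}|\rho_i|\lambda_i .\label{final}
\end{equation}
In particular, $\mathcal S$ grows at the rate $\kappa$ if and only if all $\rho_i\ge0$.
\end{theorem}

For independent variables $\rho_i=1$, so $s=\kappa=\sum\lambda_i$, in agreement with (\ref{old}). The geodesics used in (\ref{old}) have speed $\sqrt{6N}\lambda$, which is why the entropy there is proportional to $|\mathcal R|$ rather than to its square root. For unrestricted correlations $\rho_i=2i-n$, so $s=\kappa$ exactly when $n\le2$.

The bound $\kappa<\sqrt{-\mathcal R}$ cannot be improved by any universal factor. Take Gaussian $f$, and let the only relations among $1,\dots,n$ be $j\prec n$ for $j<n$. Then $\kappa=n\lambda_n$, and (\ref{scal}) gives $-\mathcal R=(n^2+4n-3)/2$. By Lemma~\ref{sort}, open sets of geodesics have $\lambda_n$ arbitrarily close to $1/\sqrt2$. The essential supremum of $\kappa^2/|\mathcal R|$ is thus $n^2/(n^2+4n-3)$, which tends to $1$.

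Finally, we show that typical geodesics obey a square-root law when there are many variables.

\begin{theorem}\label{typical}
Let the initial velocity be uniformly distributed on the unit sphere. As $n\to\infty$, the ratio $\kappa/\sqrt{-\mathcal R}$ converges in probability to
\begin{align*}
&\sqrt{\pi/8}\approx0.627&&\text{for independent Gaussian variables,}\\
&\sqrt2\Big(\frac{512}{45\pi^2}-\frac{8}{3\pi}\Big)\approx0.430&&\text{for the full Gaussian family,}\\
&\frac{256\sqrt2}{45\pi^2}\approx0.815&&\text{for the full Student family with any fixed number $\nu>0$ of degrees of freedom.}
\end{align*}
\end{theorem}

\begin{proof}
Write $X(0)=G/|G|$, where $G$ is a standard normal vector in $\mathfrak g$. Then $|G|^2/d\to1$ in probability, and $X(0)\in U$ almost surely.

\emph{Independent variables.} The manifold is a product of $n$ planes, and $\sqrt2\lambda_i$ is the speed in the $i$th plane. This speed is $r_i/|G|$, where the $r_i$ are independent Rayleigh variables of mean $\sqrt{\pi/2}$. Since $d=2n$ and $\mathcal R=-n$, the law of large numbers gives the first limit.

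\emph{Equations for the full families.} Put $w=L^{-1}\dot\mu$, $T=L^{-1}\dot L$, $B=T+T^T$ and $\Omega=(T^T-T)/2$. The Student metric is \cite{llt}
\[
|X|^2=\omega\,w^Tw+\tfrac12\tr(\Pi B),\qquad \Pi=\omega B-\frac{\tr B}{\nu+n+2}\,I,\qquad\omega=\frac{\nu+n}{\nu+n+2}.
\]
The Gaussian metric is the case $\omega=1$, $\Pi=B$. For every lower triangular $T_1$, the Euler equation gives $\tr(\dot\Pi T_1)=\tr([\Pi,T]T_1)-\omega\,w^TT_1w$. Since $\Pi$ commutes with $B$, the matrix $[\Pi,T]=[\Omega,\Pi]$ is symmetric. Together with the location component of the Euler equation, this yields
\begin{equation}
\dot\Pi=[\Omega,\Pi]-\omega\,ww^T,\qquad\dot w=(\tfrac12B+\Omega)\,w .\label{lax}
\end{equation}

Let $\eta_i$ be the eigenvalues of the traceless part of $B(0)$. This matrix is $\omega^{-1/2}|G|^{-1}$ times the traceless part of a matrix from the Gaussian orthogonal ensemble with off-diagonal variance $1$, and $d\sim n^2/2$. By Wigner's theorem \cite{agz}, the empirical law of the numbers $\sqrt{n/8}\,\eta_i$ converges in probability to the semicircle law on $[-1,1]$. Let $\zeta,\zeta'$ be independent variables with this law. We shall evaluate
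\begin{equation}
\kappa=\sum_i\lambda_i+\sum_{1\le j<i}|\lambda_i-\lambda_j| .\label{gini}
\end{equation}
The empirical laws used below have bounded second moments because $|X|=1$, so their mean absolute differences converge as well.

\emph{Gaussian family.} By (\ref{lax}), the matrix $M=B^2+2ww^T$, which appears in the solution of Calvo and Oller \cite{co}, satisfies $\dot M=[\Omega,M]$. Its eigenvalues are therefore constant, and by Lemma~\ref{conv} they equal $4\lambda_i^2$. The trace part of $B(0)$ is $o(n^{-1/2})$ in probability, and $M-B^2$ has rank at most one. By interlacing, the empirical law of $\sqrt{n/2}\,\lambda_i$ converges to the law of $|\zeta|$. The first sum in (\ref{gini}) is $O(\sqrt n)$, and $\sqrt{-\mathcal R}\sim n^{3/2}/2$. The limit is thus $\sqrt2\,\mathbb E\big||\zeta|-|\zeta'|\big|$.

\emph{Student family.} The vector $H_0=\diag(0,1,\dots,1)$ satisfies $\langle X,H_0\rangle=\tr\Pi$ and $|H_0|^2=2n\nu/(\nu+n+2)\le2\nu$. Hence $|\tr\Pi|\le\sqrt{2\nu}$ at all times. In the frame rotating with $\Omega$, the derivative of $\Pi$ is negative semidefinite by (\ref{lax}), so each ordered eigenvalue of $\Pi$ is nonincreasing. The sum of their displacements over $[0,\infty)$ is then the decrease of the trace, which is at most $2\sqrt{2\nu}$. Differences of eigenvalues of $\Pi$ are $\omega$ times those of $B$, and $B\to-2\diag(\lambda_i)$. Therefore
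\[
\sum_{1\le j<i}|\lambda_i-\lambda_j|=\frac12\sum_{j<i}|\eta_i-\eta_j|+O(n).
\]
Also $\tr\Pi=\nu\tr B/(\nu+n+2)$, so $\sum\lambda_i=O(n)$. Here $c_{ij}=\omega$ and $Q_{ik}=2\omega\delta_{ik}-2/(\nu+n+2)$, and (\ref{scal}) gives
\[
-\mathcal R=\frac{(n^2-1)(n+2)}{4\omega}+\frac{(n+1)(\nu+n+2)}{2\nu}\sim\frac{n^3}{4}.
\]
The limit is thus $\sqrt2\,\mathbb E|\zeta-\zeta'|$.

\emph{The constants.} A continuous distribution function $F$ has mean absolute difference $4\int tF\,dF-2\int t\,dF$. The densities of $\zeta$ and $|\zeta|$ are $\frac2\pi\sqrt{1-t^2}$ on $[-1,1]$ and $\frac4\pi\sqrt{1-t^2}$ on $[0,1]$. Their means are $0$ and $4/(3\pi)$. Integration by parts gives $\int tF\,dF=64/(45\pi^2)$ and $128/(45\pi^2)$, respectively. The stated values follow.
\end{proof}

\section{Conclusions}

The link among curvature, entropy and Jacobi fields proposed in \cite{cafaro} extends to correlated and non-Gaussian models in every dimension, in the exact form (\ref{curvlyap}) and (\ref{final}). The curvature that enters the identities is the curvature operator along the trajectory. The scalar curvature bounds the entropy rate but does not determine it: the Gaussian and Student families have asymptotically equal scalar curvatures, while their typical rates differ by a factor of about $1.9$. The entropy defined through coordinate boxes overestimates the Lyapunov sum as soon as three variables are fully correlated. The entropy defined through pencils of geodesics does not.

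Every geodesic in these models is exponentially unstable, but none is recurrent. By (\ref{metric}) the map $\Theta\mapsto u$ does not increase distances, so Lemma~\ref{conv} gives $\operatorname{dist}(\Theta(0),\Theta(\tau))/\tau\to1$. In particular $\mathcal M_s$ is not compact, and the folding of trajectories invoked in \cite{cafaro} does not occur. In this class of models the three indicators measure sensitivity to initial conditions along trajectories that escape to infinity.

\end{document}
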